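\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\todistr}{\overset{d}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\toweak}{\overset{w}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\toprob}{\overset{P}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\step}[1]{\par\medskip\noindent\textsc{#1.}}

\begin{document}
\title[Maxima of independent L\'evy processes]{Maxima of independent L\'evy processes beyond the Cram\'er zone}
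\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the pointwise maximum of $n$ independent copies of a L\'evy process $\xi$, and let $(\log n)/s_n\to\lambda$. Engelke and Kabluchko proved that $M_n(s_n+t)$ has a L\'evy--Brown--Resnick limit if $\xi$ is non-lattice and $\lambda$ lies in the Cram\'er zone $(0,\lambda_\infty)$. We give a necessary and sufficient condition for this convergence, for every L\'evy process and every $\lambda\in(0,\infty)$. Apart from one degenerate case, the convergence persists for all finite $\lambda\geq\lambda_\infty$, with no regularity assumption on the tails, and the limit no longer depends on $\lambda$. We also find the limits in the lattice case and give criteria for convergence at the endpoints $\lambda=0$ and $\lambda=\infty$. The main tool is a theorem on triangular arrays which derives the functional limit from a law of large numbers for the maximum. Finally, we show that the stationary limits with Gumbel margins of such arrays are exactly the L\'evy--Brown--Resnick processes, including those with birth and killing.
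\end{abstract}
\maketitle

\section{Statement of results}
\subsection{Introduction}
Max-stable processes are the limits of normalized pointwise maxima of i.i.d.\ random functions. Brown and Resnick~\cite{BR} found that maxima of Brownian motions lead to the stationary process
$$
\eta_{\rm BR}(t)=\max_{i\in\N}\,(U_i+B_i(t)-|t|/2),
$$
where the $U_i$ form a Poisson point process (PPP) with intensity $\eee^{-u}\dd u$ and the $B_i$ are independent two-sided Brownian motions. Stoev~\cite{Stoev} observed that stationarity on $[0,\infty)$ survives if $B(t)-t/2$ is replaced by a L\'evy process $L^+$ with $\E\eee^{L^+(1)}=1$. Engelke and Kabluchko~\cite{EK} made this construction two-sided, allowed the particles to be born and killed, and called the result a \textit{L\'evy--Brown--Resnick process}. Our subject is their limit theorem, which we now recall.

Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ copies of a L\'evy process $\xi$ with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$. L\'evy processes are set equal to $0$ at negative times. Put
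$$
M_n(s)=\max_{i=1,\ldots,n}\xi_i(s),\quad \psi(u)=\log\E\eee^{u\xi(1)},\quad u_\infty=\sup\{u\geq0\colon\psi(u)<\infty\}.
$$
We observe $M_n$ near times $s_n>0$ for which the limit
$$
\lambda:=\lim_{n\to\infty}\frac{\log n}{s_n}\in[0,\infty]
$$
exists. If $u_\infty>0$, then the function
\begin{equation}\label{eq:g}
g(u):=u\psi'(u)-\psi(u)=\frac{\sigma^2u^2}{2}+\int_\R(ux\eee^{ux}-\eee^{ux}+1)\,\nu(\dd x)
\end{equation}
increases on $(0,u_\infty)$ from $0$ to a limit $\lambda_\infty\in[0,\infty]$. Suppose that $\xi(1)$ is non-lattice, $u_\infty>0$ and $0<\lambda<\lambda_\infty$, and let $\theta$ solve $g(\theta)=\lambda$. By~\cite[Theorem~1.17]{EK}, there are constants $b_n$ such that
\begin{equation}\label{eq:conv}
\{M_n(s_n+t)-b_n\colon t\in\R\}\toweak\left\{\frac{\eta(t)+\psi(\theta)t}{\theta}\colon t\in\R\right\}
\end{equation}
on the Skorokhod space $D(\R)$ with the $J_1$-topology. Here $\eta$ is the L\'evy--Brown--Resnick process generated by $L^+(t)=\theta\xi(t)-\psi(\theta)t$. The case $t=0$ goes back to Ivchenko~\cite{Ivchenko} and Durrett~\cite{Durrett}.

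The condition $\lambda<\lambda_\infty$ places $b_n$ in the Cram\'er zone, where the precise large deviation formula of Bahadur, Rao and Petrov~\cite{Petrov} applies. It is a real restriction: $\lambda_\infty$ is finite, for example, for tempered stable processes of index in $(1,2)$ with positive jumps. Outside this zone the tail probabilities depend on the fine structure of $\nu$. Borovkov and Borovkov~\cite{BB} found their asymptotics for random walks whose jump tail is an exponential times a regularly varying function. Under an assumption of the same kind, Barral, Hu and Madaule~\cite{BHM} treated the corresponding regime of the branching random walk. Mikosch and Yslas~\cite{MY} studied maxima of independent random walks at a single time when a normal or subexponential approximation is available. Scheffel~\cite{Scheffel} recently constructed stationary max-infinitely divisible processes which are attracted by L\'evy--Brown--Resnick processes.

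We will show that no tail asymptotics is needed for~\eqref{eq:conv}. Only ratios of tail probabilities matter, and these are determined by the law of the increments of $\xi$ conditioned on a large deviation. We identify this law by the argument behind the conditional limit theorem of Csisz\'ar~\cite{Csiszar}. That ratios may converge although the probabilities themselves are irregular is familiar from the ratio limit theorems of Chung and Erd\H{o}s~\cite{CE} and Stone~\cite{Stone}.

Section~\ref{subsec:LBR} recalls the limiting processes. The main result, which settles the case $0<\lambda<\infty$, is stated in Section~\ref{subsec:main}. Section~\ref{subsec:arrays} deals with triangular arrays, and Sections~\ref{subsec:zero} and~\ref{subsec:infty} with the endpoints $\lambda=0$ and $\lambda=\infty$. Sections~\ref{sec:proof_arrays}--\ref{sec:proof_end} contain the proofs.

\subsection{L\'evy--Brown--Resnick processes}\label{subsec:LBR}
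Let $L^+$ be a L\'evy process which is killed, that is, sent to $-\infty$, at rate $\theta_-\geq0$. Assume that $\E\eee^{L^+(1)}=\eee^{-\theta_+}$ with $\theta_+\geq0$. The dual process $L^-$, which is killed at rate $\theta_+$, is defined by
$$
\P[-L^-(t)\in\dd y]=\eee^y\,\P[L^+(t)\in\dd y],\quad y\in\R.
$$
Take $L^+$ and $L^-$ independent, and let $L$ be the c\`adl\`ag version of the process equal to $L^+(t)$ for $t\geq0$ and to $L^-(-t)$ for $t<0$.

We use the following facts from~\cite[Theorem~1.5 and Proposition~1.14]{EK}. There is a shift-invariant PPP $\Pi$ of c\`adl\`ag paths $f\colon\R\to[-\infty,\infty)$, none identically $-\infty$, whose intensity $\mu$ satisfies
\begin{equation}\label{eq:mu}
\mu\{f\in\cdot\,,\ f(t)>-\infty\}=\int_\R\P[u+L(\cdot-t)\in\cdot\,]\,\eee^{-u}\dd u,\quad t\in\R.
\end{equation}
The process $\eta(t)=\max_{f\in\Pi}f(t)$ is stationary, has paths in $D(\R)$ and has standard Gumbel margins $\exp(-\eee^{-x})$. On any compact interval it is a.s.\ the maximum of finitely many paths of $\Pi$. We call $\eta$ the \textit{L\'evy--Brown--Resnick process generated by $L^+$}. Its birth rate is $\theta_+$ and its killing rate is $\theta_-$.

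A possibly killed L\'evy process is called \textit{lattice} if, before killing, it is a linear drift plus a compound Poisson process (possibly zero) with jumps in $h\Z$ for some $h>0$. Equivalently, its finite values at time $1$ lie in an arithmetic progression.

\subsection{Extremes at times of order \texorpdfstring{$\log n$}{log n}}\label{subsec:main}
Let $\xi$ be any L\'evy process and let $0<\lambda<\infty$. Put
\begin{equation}\label{eq:v}
v=\inf_{u>0}\frac{\lambda+\psi(u)}{u}\in(-\infty,\infty].
\end{equation}
We call $\lambda$ \textit{admissible} if this infimum is finite and attained. The function in~\eqref{eq:v} has derivative $(g(u)-\lambda)/u^2$ on $(0,u_\infty)$. By~\eqref{eq:g}, $\lambda$ is therefore admissible except in two cases:
\begin{enumerate}
\item[(E1)] $u_\infty=0$;
\item[(E2)] $\sigma=0$, $\nu((0,\infty))=0$ and $\nu(\R)\leq\lambda$.
\end{enumerate}
Indeed, (E2) says precisely that $u_\infty=\infty$ and $\lambda\geq\lambda_\infty$. If $0<u_\infty<\infty$ and $\lambda\geq\lambda_\infty$, then the function in~\eqref{eq:v} decreases on $(0,u_\infty)$, and $\psi(u_\infty)=\psi(u_\infty-)<\infty$ by monotone convergence. For admissible $\lambda$ the minimizer is thus
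\begin{equation}\label{eq:theta}
\theta=\begin{cases}g^{-1}(\lambda),&\text{if }\lambda<\lambda_\infty,\\ u_\infty,&\text{if }\lambda\geq\lambda_\infty.\end{cases}
\end{equation}

\begin{theo}\label{theo:main}
For every L\'evy process $\xi$ and every sequence $s_n$ with $0<\lambda<\infty$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are $b_n\in\R$ and $\theta>0$ such that $M_n(s_n)-b_n\todistr\exp(-\eee^{-\theta x})$.
\item[(ii)] There are $b_n\in\R$ and $\theta>0$ with $\psi(\theta)<\infty$ such that~\eqref{eq:conv} holds.
\item[(iii)] The process $\xi$ is non-lattice and $\lambda$ is admissible.
\end{enumerate}
In this case $\theta$ is given by~\eqref{eq:theta}, and one can take
$$
b_n=\sup\{x\in\R\colon\P[\xi(s_n)\geq x]\geq1/n\}=vs_n+o(s_n).
$$
\end{theo}

So the limit freezes when $\lambda$ reaches $\lambda_\infty$. Next we describe what happens for lattice processes and in case (E1). For lattice processes we remove the drift, which only adds a deterministic linear function to $M_n$.

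\begin{theo}\label{theo:rest}
Let $0<\lambda<\infty$.
\begin{enumerate}
\item[(a)] Let $\xi$ be a compound Poisson process whose jump sizes generate the group $h\Z$, $h>0$. Let $\lambda$ be admissible, with $\theta$ as in~\eqref{eq:theta} and $\eta$ as in~\eqref{eq:conv}. There are $b_n=vs_n+o(s_n)$ such that, along every subsequence on which the fractional part of $b_n/h$ has a limit $c$,
$$
\left\{\frac{M_n(s_n+t)}{h}-\left\lfloor\frac{b_n}{h}\right\rfloor\colon t\in\R\right\}\toweak\left\{\left\lfloor c+\frac{\eta(t)+\psi(\theta)t}{\theta h}\right\rfloor\colon t\in\R\right\}.
$$
\item[(b)] If $u_\infty=0$, then $M_n(s_n)-b_n$ is not tight for any choice of $b_n$.
\end{enumerate}
\end{theo}

For $\lambda<\lambda_\infty$, a circle of limits as in (a) was announced in~\cite[Remark~1.18]{EK}. For regular tails, the quantile $b_n$ in Theorem~\ref{theo:main} can be computed by a large deviation estimate of the type found in~\cite{BB}.

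\begin{prop}\label{prop:centering}
Suppose that near $+\infty$ the measure $\nu$ has a density asymptotic to $Cy^{-p}\eee^{-\gamma y}$, where $C,\gamma>0$ and $p>2$. If $\lambda_\infty<\lambda<\infty$, then~\eqref{eq:conv} holds with $\theta=\gamma$ and
$$
\gamma b_n=\log n+\psi(\gamma)s_n-(p-1)\log s_n+\log\frac{C\gamma^{p-1}}{(\lambda-\lambda_\infty)^p}.
$$
\end{prop}

\subsection{Triangular arrays, birth and killing}\label{subsec:arrays}
For each $n$ let $X_{1,n},\ldots,X_{n,n}$ be i.i.d.\ copies of a real-valued L\'evy process $X_n$. Given $S_n\to\infty$ and $b_n\in\R$, put
$$
\eta_n(t)=\max_{i=1,\ldots,n}X_{i,n}(S_n+t)-b_n,\quad t\in\R.
$$
For $L^+$ as in Section~\ref{subsec:LBR}, consider the condition
\begin{equation}\label{eq:XtoL}
X_n(1)\todistr L^+(1)\quad\text{on }[-\infty,\infty).
\end{equation}

\begin{theo}\label{theo:array}
Suppose that $\E\eee^{X_n(1)}=1$, that~\eqref{eq:XtoL} holds with a non-lattice $L^+$, and that
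\begin{equation}\label{eq:LLN}
\frac1{S_n}\Big(\max_{i=1,\ldots,n}X_{i,n}(S_n)-\log n\Big)\toprob0.
\end{equation}
Let
\begin{equation}\label{eq:quantile}
b_n=\sup\{x\in\R\colon\P[X_n(S_n)\geq x]\geq1/n\}.
\end{equation}
Then $\eta_n$ converges weakly on $D(\R)$ to the L\'evy--Brown--Resnick process generated by $L^+$.
\end{theo}

All limits obtained in~\cite{EK} have $\theta_+=\theta_-=0$. Triangular arrays produce the whole class, and nothing else.

\begin{theo}\label{theo:char}
\begin{enumerate}
\item[(a)] Let $X_n$, $S_n\to\infty$ and $b_n$ be arbitrary. If $\eta_n$ converges weakly on $D(\R)$ to a stationary process with standard Gumbel margins, then the limit is a L\'evy--Brown--Resnick process. Its generating process $L^+$ is unique in law, and~\eqref{eq:XtoL} holds.
\item[(b)] Every L\'evy--Brown--Resnick process, with arbitrary birth and killing rates, is such a limit.
\end{enumerate}
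\end{theo}

\subsection{The endpoint \texorpdfstring{$\lambda=0$}{lambda=0}}\label{subsec:zero}
Here we rescale space and time, using $c_n=s_n/\log n$ as the unit of time. For $\alpha\in(0,2]$ let $\eta_\alpha$ be generated by the totally skewed $\alpha$-stable process with drift $L_\alpha^+$ for which
$$
\Psi_\alpha(u):=\log\E\eee^{uL_\alpha^+(1)}=\begin{cases}(u^\alpha-u)/(\alpha-1),&\alpha\neq1,\\ u\log u,&\alpha=1,\end{cases}\qquad u>0.
$$
Thus $\eta_2$ has the law of $\eta_{\rm BR}(2\,\cdot)$. In~\cite{EK}, the process $\eta_\alpha$ was obtained from exactly stable processes. We ask when there are $a_n>0$ and $b_n,d_n\in\R$ such that, on $D(\R)$,
\begin{equation}\label{eq:stable}
\left\{\frac{M_n(s_n+c_nt)-b_n-d_nt}{a_n}\colon t\in\R\right\}\toweak\{\eta_\alpha(t)\colon t\in\R\}.
\end{equation}

\begin{theo}\label{theo:zero}
Let $\xi$ be any L\'evy process.
\begin{enumerate}
\item[(a)] A normalization satisfying~\eqref{eq:stable} exists for every sequence $s_n$ with $\lambda=0$ if and only if $u_\infty>0$ and $\xi(1)$ is in the domain of attraction of a non-degenerate $\alpha$-stable law.
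\item[(b)] Fix $s_n>0$. Assume either that $u_\infty>0$ and $\lambda=0$, or that $\xi$ has no positive jumps. Then a normalization satisfying~\eqref{eq:stable} exists if and only if some affine normalization of $\xi(c_n)$ converges to a non-degenerate $\alpha$-stable law.
\end{enumerate}
\end{theo}

For instance, part (b) with $s_n=1$ extends the theorem of Brown and Resnick to every L\'evy process with $\sigma>0$ and no positive jumps.

\subsection{The endpoint \texorpdfstring{$\lambda=\infty$}{lambda=infinity}}\label{subsec:infty}
Regularity of the tails starts to matter as soon as $(\log n)/s_n$ is unbounded, however slowly it grows.

\begin{theo}\label{theo:infty}
\begin{enumerate}
\item[(a)] Let $s_n\to\infty$ with $(\log n)/s_n$ unbounded, and let $\gamma\in(0,\infty]$. There is a non-lattice $\xi$ with $u_\infty=\gamma$ such that no affine normalization of $M_n(s_n)$ converges to a continuous distribution.
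\item[(b)] Let $\theta>0$ and $\psi(\theta)<\infty$. Then~\eqref{eq:conv} holds, with suitable $b_n$, for every sequence $s_n\to\infty$ with $\lambda=\infty$ if and only if $\xi(1)$ is unbounded from above and, for all $t,y\in\R$,
\begin{equation}\label{eq:iterated}
\lim_{s\to\infty}\limsup_{x\to\infty}\left|\frac{\P[\xi(s+t)\geq x+y]}{\P[\xi(s)\geq x]}-\eee^{\psi(\theta)t-\theta y}\right|=0.
\end{equation}
\end{enumerate}
\end{theo}

\begin{ex}
Suppose that the tail of $\nu$ is convolution equivalent with index $\theta>0$. This is so if $\nu$ has a density asymptotic to $Cy^{-p}\eee^{-\theta y}$ with $p>1$, as for tempered stable and normal inverse Gaussian processes. Then $\P[\xi(s)\geq x]\sim s\eee^{\psi(\theta)s}\nu([x,\infty))$ as $x\to\infty$ for every fixed $s>0$; see~\cite{Pakes,Watanabe}. The ratio in~\eqref{eq:iterated} tends to $(1+t/s)\eee^{\psi(\theta)t-\theta y}$ as $x\to\infty$, so~\eqref{eq:iterated} holds.
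\end{ex}

\begin{rem}
Theorems~\ref{theo:zero}(a) and~\ref{theo:infty}(b) concern all sequences $s_n$ of the given regime at once. If their conditions fail, particular sequences or other rescalings may still give a limit. We do not classify these.
\end{rem}

\section{Proofs: Triangular arrays}\label{sec:proof_arrays}
\subsection{Increments conditioned on a large deviation}
For a path $V$ write
$$
V^{t,r}=\{V(t-r+u)-V(t-r)\colon0\leq u\leq r\}.
$$
For a L\'evy process $X$ with $\E\eee^{X(1)}=1$, let $Q^r$ be the law of $\{X(u)\colon 0\leq u\leq r\}$ under the measure $\eee^{X(r)}\dd\P$. The following lemma is a form of Csisz\'ar's inequality~\cite{Csiszar}.

\begin{lem}\label{lem:gibbs}
Let $0<r\leq S$ and $m=\lfloor S/r\rfloor$. Let $A=\{X(S)\geq b\}$ have probability $\eee^{-b-\Delta}>0$. Then, for every measurable set of paths $F$,
$$
\left|\P[X^{S,r}\in F\mid A]-Q^r(F)\right|\leq\sqrt{\Delta/(2m)}.
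$$
\end{lem}
\begin{proof}
Let $N$ count the blocks $X^{S-jr,r}$, $0\leq j<m$, which lie in $F$. These blocks are exchangeable given $A$. Let $\delta>0$. Jensen's inequality, the bound $\mathbf 1_A\leq\eee^{X(S)-b}$ and Hoeffding's lemma give
\begin{align*}
\exp(\delta m\,\P[X^{S,r}\in F\mid A])\leq\E[\eee^{\delta N}\mid A]&\leq\eee^{\Delta}\Big(\int\eee^{\delta\mathbf 1_F}\dd Q^r\Big)^m\\
&\leq\exp(\Delta+\delta mQ^r(F)+\delta^2m/8).
\end{align*}
Optimize over $\delta$, and apply the result also to the complement of $F$.
\end{proof}

\subsection{A ratio limit theorem}\label{subsec:ratio}
In this and the next subsection we assume that $\E\eee^{X_n(1)}=1$ and that~\eqref{eq:XtoL} holds. Put $\psi_n(u)=\log\E\eee^{uX_n(1)}$. For $0<u<1$ the variables $\eee^{uX_n(1)}$ are uniformly integrable, and a law on $[0,\infty)$ with finite mean is determined by its moments of orders $u\in(0,1)$. Hence~\eqref{eq:XtoL} is equivalent to
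\begin{equation}\label{eq:psi_n}
\lim_{n\to\infty}\psi_n(u)=\Psi(u):=\log\E\eee^{uL^+(1)},\quad0<u<1.
\end{equation}
In particular, $X_n(r)$ converges in law to $L^+(r)$ for every $r>0$. Let $\Sigma_r$ be the support of the restriction to $\R$ of the law of $L^+(r)$, and let $Q_n^r$ be the tilted law associated with $X_n$.

Let $D_n$ be a random variable independent of $X_n$. Except in the proof of Theorem~\ref{theo:rest}(a), it will be the constant $-b_n$ given by~\eqref{eq:quantile}. Put
$$
V_n(t)=D_n+X_n(S_n+t),\qquad p_n(t,x)=\P[V_n(t)\geq x].
$$
For $t,x\in\R$ and $r>0$ consider the following statements, each of which includes the requirement that $p_n(t,x)>0$ for large $n$.
\begin{enumerate}
\item[(A1)] $np_n(t,x)\to\eee^{-x}$.
\item[(A2)] The total variation distance between $Q_n^r$ and the law of $V_n^{t,r}$ given $V_n(t)\geq x$ tends to $0$.
\item[(A3)] For every continuous $f\colon\R\to\R$ with compact support,
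$$
\E[f(V_n(t)-V_n(t-r))\mid V_n(t)\geq x]\to\int_\R f(y)\eee^y\,\P[L^+(r)\in\dd y].
$$
\end{enumerate}
Clearly, (A2) implies (A3). Given $V_n(t)\geq x$, the law of $V_n^{t,r}$ has density
\begin{equation}\label{eq:density}
p_n(t-r,x-y)/p_n(t,x)
\end{equation}
with respect to its unconditional law, where $y$ is the endpoint of the block. This density is non-decreasing in $y$. Taking $f\geq0$ supported in a small neighborhood of a point of $\Sigma_r$, we see that (A3) implies, for all $y\in\Sigma_r$ and $y'<y<y''$,
\begin{equation}\label{eq:sandwich}
\limsup_{n\to\infty}\frac{p_n(t-r,x-y')}{p_n(t,x)}\leq\eee^y\leq\liminf_{n\to\infty}\frac{p_n(t-r,x-y'')}{p_n(t,x)}.
\end{equation}

\begin{lem}\label{lem:good}
Let $D_n=-b_n$ with $b_n$ as in~\eqref{eq:quantile}. If~\eqref{eq:LLN} holds and $\Sigma_1$ contains at least two points, then {\rm(A2)} holds for all $t,x,r$.
\end{lem}
\begin{proof}
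By the definition of $b_n$,
\begin{equation}\label{eq:quantile2}
\P[V_n(0)>0]\leq1/n\leq p_n(0,0).
\end{equation}
Hence $\P[\eta_n(0)\leq0]\geq(1-1/n)^n$, and~\eqref{eq:LLN} gives $b_n\geq\log n-o(S_n)$.

Call $(t,x)$ \textit{good} if $\liminf_n np_n(t,x)>0$. At a good point, Lemma~\ref{lem:gibbs} applies with
$$
\Delta=-\log p_n(t,x)-b_n-x\leq\log n-b_n+O(1)\leq o(S_n).
$$
So (A2) and~\eqref{eq:sandwich} hold there for every $r$. It remains to prove that all points are good.

The point $(0,0)$ is good, and a good point stays good if $x$ is decreased. Let $(t,x)$ be good, $y\in\Sigma_r$ and $y'<y<y''$. Then $(t-r,x-y'')$ is good by~\eqref{eq:sandwich}. Also $(t+r,x+y')$ is good, because
$$
p_n(t+r,x+y')\geq p_n(t,x)\,\P[X_n(r)>y'].
$$
So there is a good point at every time. Finally, choose $y_1<y_2$ in $\Sigma_1$. A step forward using $y_2$, followed by a step backward using $y_1$, shows that $(t,x+(y_2-y_1)/2)$ is good. Iterating this completes the proof.
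\end{proof}

\begin{lem}\label{lem:ratio}
Let $D_n=-b_n$ with $b_n$ as in~\eqref{eq:quantile}. If $L^+$ is non-lattice and {\rm(A3)} holds for all $t,x,r$, then {\rm(A1)} holds for all $t,x$.
\end{lem}
\begin{proof}
Let $\eps>0$. We claim that $\Sigma_1$ contains arbitrarily long arithmetic progressions with some fixed step in $(0,\eps)$. If $L^+$ has a Gaussian part, then $\Sigma_1=\R$. Otherwise, let $H$ be the additive semigroup generated by $0$ and the support of the L\'evy measure. Then $\Sigma_1+H\subset\Sigma_1$. The group $H-H$ is dense because $L^+$ is non-lattice, so there are $a,a'\in H$ with $0<a'-a<\eps$. For every $k$, the set $H$ contains $ka+j(a'-a)$, $0\leq j\leq k$. This proves the claim.

Fix $t$ and $x$. By the claim there is $z$ such that each of $z$ and $z-x$ has points of $\Sigma_1$ strictly on both sides within distance $\eps$. Apply~\eqref{eq:sandwich} at the point $(t+1,z)$ with $r=1$. It shows that all limit points of
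$$
\log\frac{p_n(t,0)}{p_n(t+1,z)}-z\qquad\text{and}\qquad\log\frac{p_n(t,x)}{p_n(t+1,z)}-(z-x)
$$
lie in $[-\eps,\eps]$. Since $\eps$ is arbitrary, $p_n(t,x)/p_n(t,0)\to\eee^{-x}$. Inserting this into~\eqref{eq:sandwich} and letting $y',y''\to y$, we get $p_n(t-r,0)/p_n(t,0)\to1$ for all $t$ and $r$. Finally, $np_n(0,0)\to1$ by~\eqref{eq:quantile2} and the relation $p_n(0,\eps)/p_n(0,0)\to\eee^{-\eps}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:array}}
The theorem follows from Lemmas~\ref{lem:good} and~\ref{lem:ratio} and the next proposition, in which $L^+$ may be lattice. As in~\cite{EK}, we approximate the maximum by finitely many particles. Since particles can now be born, we select them on a grid of times and follow them in both directions.

\begin{prop}\label{prop:functional}
Suppose that {\rm(A1)} and {\rm(A2)} hold for all rational $t,x$ and all $r\in\N$. Then the maximum of $n$ i.i.d.\ copies of $V_n$ converges weakly on $D(\R)$ to the process $\eta$ generated by $L^+$.
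\end{prop}
\begin{proof}
\textsc{Step 1.} We show that $\eee^{X_n}$ converges weakly to $\eee^{L^+}$ on $D[0,\infty)$. The finite-dimensional distributions converge by the independence of the increments. For bounded stopping times $\tau_n$ we have $\E\eee^{X_n(\tau_n)}=1$, and for $\delta_n\to0$,
$$
\E\big(\eee^{(X_n(\tau_n+\delta_n)-X_n(\tau_n))/2}-1\big)^2=2-2\eee^{\delta_n\psi_n(1/2)}\to0.
$$
Hence $\eee^{X_n(\tau_n+\delta_n)}-\eee^{X_n(\tau_n)}\to0$ in probability, and Aldous' criterion~\cite[Theorem~16.10]{Bill} gives tightness. Under the tilted law, $-X_n$ is a L\'evy process with cumulant function $\psi_n(1-u)$. This vanishes at $u=1$ and converges on $(0,1)$ to $\Psi(1-u)$, the cumulant function of $L^-$. By the same argument, $\eee^{-X_n}$ converges under the tilted law to $\eee^{L^-}$.

\step{Step 2} Fix $T\in\N$. On $D[-T,T]$ consider the measures $\mu_n=n\P[\eee^{V_n}\in\cdot\,]$ and the image $\mu'$ of $\mu$ under $f\mapsto\eee^f$. Let $t\in[-T,T]$ and $x$ be rational, and condition on $V_n(t)\geq x$. The increments of $V_n$ after time $t$ are independent of the past and have the law of $X_n$. By (A2) with $r=2T$ and time reversal, the process $V_n(t-u)-V_n(t)$, $0\leq u\leq 2T$, is asymptotically, in total variation, the left-continuous version of $-X_n$ under the tilted law. By Step~1, the conditional law of $\eee^{V_n(\cdot)-V_n(t)}$ converges to the law of $\eee^{L(\cdot-t)}$.

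This limit does not depend on $x$. So, by (A1), the distribution of the pair $(V_n(t),\eee^{V_n(\cdot)-V_n(t)})$ under $n\P$, restricted to $V_n(t)\geq x$, converges weakly to the product of $\eee^{-u}\dd u$ on $[x,\infty)$ and the law of $\eee^{L(\cdot-t)}$. In view of~\eqref{eq:mu}, the restriction of $\mu_n$ to $\{f(t)\geq\eee^x\}$ converges weakly to that of $\mu'$.

\step{Step 3} Put $G_k=2^{-k}\Z\cap[-T,T]$ and $C_{k,x}=\{f\colon\max_{t\in G_k}f(t)\geq\eee^x\}$. At any fixed time, $\mu'$-almost every path is continuous and different from $\eee^x$. Splitting $C_{k,x}$ according to the first $t\in G_k$ with $f(t)\geq\eee^x$, we deduce from Step~2 that the restriction of $\mu_n$ to $C_{k,x}$ converges weakly to that of $\mu'$.

Let $Z_n$ be the maximum of $n$ i.i.d.\ copies of $\eee^{V_n}$. Let $Z_n^{k,x}$ be the maximum of those copies which lie in $C_{k,x}$, with $\max\varnothing=0$. Define $Z^{k,x}$ in the same way from the paths $\eee^f$, $f\in\Pi$. The number of copies in $C_{k,x}$ is asymptotically Poisson with mean $\mu'(C_{k,x})$. Given this number, they are i.i.d.\ and their law converges. Independent limiting paths a.s.\ have no common jumps, and the maximum is $J_1$-continuous at such tuples. Therefore $Z_n^{k,x}$ converges weakly to $Z^{k,x}$.

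\step{Step 4} By Step~1,
$$
\eps_k:=\limsup_{n\to\infty}\P\Big[\inf_{0\leq u\leq2^{-k}}X_n(u)<-1\Big]\to0,\quad k\to\infty.
$$
Let $\tau=\inf\{t\in[-T,T]\colon V_n(t)>x+1\}$. By the strong Markov property,
$$
\P[\tau\leq T,\ \eee^{V_n}\notin C_{k,x}]\leq(\eps_k+o(1))\,\P[\tau\leq T].
$$
Fix $l$ with $\eps_l<1/2$. The case $k=l$ and (A1) give $\limsup_n n\P[\tau\leq T]\leq2|G_l|\eee^{-x}$. Consequently, for every $k$,
$$
\limsup_{n\to\infty}\P\Big[\sup_{|t|\leq T}|Z_n(t)-Z_n^{k,x}(t)|>\eee^{x+1}\Big]\leq2|G_l|\eee^{-x}\eps_k.
$$
Take $x=-j$ and $k=k_j$, where $k_j\uparrow\infty$ and $\eee^j\eps_{k_j}\to0$. By right-continuity, every non-negative path which does not vanish on all of $[-T,T]$ lies in $C_{k_j,-j}$ for large $j$. Only finitely many paths contribute to $\eta$, so a.s.\ $Z^{k_j,-j}=\eee^\eta$ on $[-T,T]$ for large $j$. By~\cite[Theorem~3.2]{Bill}, $Z_n$ converges weakly to $\eee^\eta$ on $D[-T,T]$. The limit is bounded away from $0$, so we may take logarithms. Since $T\in\N$ is arbitrary, the proof is complete.
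\end{proof}

\subsection{Proof of Theorem~\ref{theo:char}}
\textsc{Part} (a). Let $\zeta$ be the limit and $V_n(t)=X_n(S_n+t)-b_n$. A stationary c\`adl\`ag process has no fixed discontinuities. Hence the finite-dimensional distributions converge, and $n\P[V_n(t)\geq x]\to\eee^{-x}$. Pass to a subsequence along which, for every rational $r>0$, the law of $X_n(r)$ converges on $[-\infty,\infty]$ to some $q_r$. For $K\in\R$,
\begin{equation}\label{eq:two}
n\P[V_n(0)\geq-K,\ V_n(r)\geq0]\to\int\min\{\eee^K,\eee^y\}\,q_r(\dd y).
\end{equation}
The limit is at most $1$, so $\int\eee^yq_r(\dd y)\leq1$. In particular, $q_r$ is concentrated on $[-\infty,\infty)$, where addition is continuous. Thus $q_{r+r'}=q_r*q_{r'}$.

If $q_1(\R)=0$, then $q_r(\R)=0$ for all $r$, and $n\P[V_n(0)\geq x,V_n(r)\geq x']\to0$ for all $x,x'$. Then $\zeta(0)$ and $\zeta(r)$ are independent for all rational $r>0$, which contradicts right-continuity. Hence $q_r(\R)=\eee^{-\theta_-r}$ for some $\theta_-\in[0,\infty)$. The normalized restrictions of the $q_r$ to $\R$ form a rational convolution semigroup. So $q_r$ is the law of $L^+(r)$ for a killed L\'evy process with $\E\eee^{L^+(1)}\leq1$.

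For rational $t_1<\ldots<t_k$, the independence of the increments and~\eqref{eq:mu} give
$$
n\P[V_n(t_j)\geq x_j\text{ for all }j]\to\mu\{f\colon f(t_j)\geq x_j\text{ for all }j\}.
$$
By inclusion--exclusion, $\zeta$ and the process generated by $L^+$ have the same distributions at rational times, and hence the same law. The right-hand side of~\eqref{eq:two}, as a function of $K$, is determined by the law of $\zeta$ and determines $q_r$. So $L^+$ is unique and~\eqref{eq:XtoL} holds along the full sequence.

\medskip\noindent\textsc{Part} (b). Given $L^+$ and $k\in\N$, remove the killing and the jumps larger than $k$. Add, independently, a Brownian motion with variance $1/k$, jumps of size $-k$ at rate $\theta_-$, and jumps of size $k$ at rate $\theta_+\eee^{-k}$. As $k\to\infty$, the cumulant function of the result tends to $\Psi(u)$ for $0<u<1$, and to $-\theta_++\theta_+=0$ for $u=1$. After adding a drift which tends to $0$, we obtain non-lattice processes $X^{(k)}$ whose cumulant functions $\psi^{(k)}$ are finite on $[0,\infty)$, vanish at $1$ and converge to $\Psi$ on $(0,1)$.

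Fix $k$ and put $S_n^{(k)}=(\log n)/(\psi^{(k)})'(1)$. Then the infimum in~\eqref{eq:v} is attained at $u=1$, and Lemma~\ref{lem:LLN} below gives~\eqref{eq:LLN}. By Lemmas~\ref{lem:good} and~\ref{lem:ratio}, applied to the constant sequence $X^{(k)}$, conditions (A1) and (A2) hold. Proposition~\ref{prop:functional} requires only countably many instances of them. So, if $k_n\to\infty$ slowly enough, it applies to $X_n=X^{(k_n)}$ and $S_n=S_n^{(k_n)}\to\infty$.\qed

\section{Proofs: Times of order \texorpdfstring{$\log n$}{log n}}\label{sec:proof_main}
Throughout this section $0<\lambda<\infty$. We will use the Mecke formula~\cite[Theorem~4.1]{LP} for the jumps $\Delta\xi(u)$ in the following form: for measurable $\varphi\geq0$ with $\varphi(0,\cdot)=0$,
\begin{equation}\label{eq:mecke}
\E\sum_{u\leq s}\varphi(\Delta\xi(u),\xi(s))=s\int_\R\E\varphi(y,\xi(s)+y)\,\nu(\dd y).
\end{equation}

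\subsection{Two lemmas}
The first lemma is a standard consequence of Cram\'er's theorem.

\begin{lem}\label{lem:LLN}
For every L\'evy process, $M_n(s_n)/s_n$ converges in probability to the constant $v\in(-\infty,\infty]$ from~\eqref{eq:v}.
\end{lem}
\begin{proof}
The upper bound follows from Markov's inequality. Cram\'er's theorem, which needs no moment assumption~\cite{CP}, states that for every $\beta\in\R$,
$$
\lim_{m\to\infty}\frac1m\log\P[\xi(m)\geq\beta m]=-I(\beta),\qquad I(\beta)=\sup_{u\geq0}\,(u\beta-\psi(u)).
$$
For $\beta<v$ we have $I(\beta)<\lambda$. Indeed, $I=0$ if $u_\infty=0$. Otherwise, $u\beta-\psi(u)\leq\lambda-u(v-\beta)$ and $\psi(0+)=0$. If $\beta'<\beta$, $m=\lfloor s_n\rfloor$ and $n$ is large, then
$$
n\P[\xi(s_n)\geq\beta's_n]\geq\tfrac n2\,\P[\xi(m)\geq\beta m]\to\infty.
$$
This gives the lower bound.
\end{proof}

\begin{lem}\label{lem:heavy}
Let $u_\infty=0$ and $\pi_n(x)=n\P[\xi(s_n)\geq x]$. For every $C\in\N$ there are infinitely many $n$ for which no $b\in\R$ satisfies
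\begin{equation}\label{eq:spread}
\pi_n(b-C)\geq2\quad\text{and}\quad\pi_n(b+C)\leq1.
\end{equation}
\end{lem}
\begin{proof}
Suppose that~\eqref{eq:spread} holds with $b=b_n$ for all large $n$. By Lemma~\ref{lem:LLN}, $b_n/\log n\to\infty$. We will show that $b_n=O(\log n)$. Below, $n$ is large and $C_1,C_2,\ldots$ do not depend on $n$.

\step{Step 1} We prove that for some $\eps>0$,
\begin{equation}\label{eq:gain}
\P[\xi(s_n)\geq b_n-C_1s_n]\geq n^{-1+3\eps}.
\end{equation}
Let $\rho=2^{1/(4C)}$. Moving from $b_n-C$ in unit steps until $\pi_n$ is at most $1$, we find $x_n$ with $|x_n-b_n|\leq C$ and $\pi_n(x_n-1)\geq\max\{1,\rho^2\pi_n(x_n)\}$. Choose $K$ with $q:=\nu([1,K])>0$. Let $N$ be the number of jumps with size in $[1,K]$ up to time $s_n$, and let $A=\{\xi(s_n)\geq x_n\}$. By~\eqref{eq:mecke},
$$
n\E[N\mathbf 1_A]\geq qs_n\pi_n(x_n-1).
$$
The event $N\leq\rho qs_n$ contributes at most $\rho^{-1}qs_n\pi_n(x_n-1)$ to the left-hand side. The event $N>C_2s_n$ contributes $o(1)$ if $C_2$ is large. Therefore
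$$
\liminf_{n\to\infty}n\P[A,\ \rho qs_n<N\leq C_2s_n]>0.
$$
Let $\xi'\leq\xi$ be the process with these jumps removed. On the last event, $\xi'(s_n)\geq b_n-C_1s_n$ with $C_1=KC_2+1$. Since $\xi'$ is independent of $N$, and $\P[N>\rho qs_n]$ is exponentially small in $s_n$, we obtain~\eqref{eq:gain}.

\step{Step 2} Let $N'$ be the number of jumps larger than $1$ up to time $s_n$, and let $\xi''$ be $\xi$ without the jumps larger than $1$. Note that $\E\eee^{\xi''(1)}<\infty$. So there is $C_3$ such that, for each $s\in[0,s_n]$, with probability at least $1-1/n$,
$$
N'\leq C_3s_n\quad\text{and}\quad\xi''(s_n)-\xi''(s)\leq C_3s_n.
$$
Given $\xi''$, $N'$ and the sizes of the $N'$ jumps, all of them occur before time $s$ with probability $(s/s_n)^{N'}$. Hence, by~\eqref{eq:gain},
$$
\P[\xi(s)\geq b_n-(C_1+C_3)s_n]\geq(s/s_n)^{C_3s_n}(n^{-1+3\eps}-n^{-1}).
$$
Take $m=\lceil n^{1-\delta}\rceil$ and $s=s_m\sim(1-\delta)s_n$, where $\delta\in(0,\eps)$ is so small that the first factor on the right is at least $n^{-\eps}$. Then $\pi_m(b_n-(C_1+C_3)s_n)\to\infty$. Since $\pi_m(b_m+C)\leq1$, it follows that $b_n\leq b_m+C_4\log n$. Iteration gives $b_n=O(\log n)$, a contradiction.
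\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
Assume (iii) and define $\theta$ by~\eqref{eq:theta}. Take $X_n(t)=\theta\xi(t)-\psi(\theta)t$ and $S_n=s_n$. Since $\theta v-\psi(\theta)=\lambda$, Lemma~\ref{lem:LLN} gives~\eqref{eq:LLN}. Theorem~\ref{theo:array} now yields (ii) with the stated quantile $b_n$, and $b_n/s_n\to v$ by Lemma~\ref{lem:LLN}.

Setting $t=0$ shows that (ii) implies (i). Assume (i), which determines $\theta$ uniquely. The process $\xi$ is non-lattice, because laws concentrated on translates of a fixed lattice cannot converge to a continuous law. Case (E1) is impossible by Lemma~\ref{lem:heavy}, since $\pi_n(b_n+x)\to\eee^{-\theta x}$.

In case (E2), remove the drift, so that $\xi$ is a compound Poisson process with negative jumps. Then $-\lambda\leq\psi\leq0$, hence $v=0$, and $b_n=o(s_n)$ by Lemma~\ref{lem:LLN}. By~\eqref{eq:mecke},
$$
s_n\int_\R|y|\,\pi_n(b_n-y)\,\nu(\dd y)=n\E\big[|\xi(s_n)|\mathbf 1_{\{\xi(s_n)\geq b_n\}}\big]\leq|b_n|\pi_n(b_n)=o(s_n).
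$$
Fatou's lemma gives $\int|y|\eee^{\theta y}\nu(\dd y)=0$. So $\xi$ is deterministic, a contradiction. This proves (iii).\qed

\subsection{Proof of Theorem~\ref{theo:rest}}
Tightness of $M_n(s_n)-b_n$ implies~\eqref{eq:spread} with $b=b_n$ for some $C$ and all large $n$. So part (b) follows from Lemma~\ref{lem:heavy}.

For part (a), let $\beta_n\in h\Z$ be the quantile from Theorem~\ref{theo:main} and put
$$
w_n(t,k)=n\P[\xi(s_n+t)\geq\beta_n+kh],\quad k\in\Z.
$$
By Lemma~\ref{lem:LLN}, Lemma~\ref{lem:good} applies to $X_n(t)=\theta\xi(t)-\psi(\theta)t$ and $S_n=s_n$. From (A2) and~\eqref{eq:density} we get
$$
w_n(t-r,k-j)/w_n(t,k)\to\eee^{\theta jh-\psi(\theta)r}\quad\text{whenever }\P[\xi(r)=jh]>0.
$$
These $j$ form a semigroup which contains $0$ and generates the group $\Z$, so they include two consecutive integers. Consequently,
$$
w_n(t,k)\sim w_n(0,0)\,\eee^{\psi(\theta)t-\theta kh}.
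$$
Since $w_n(0,1)\leq1\leq w_n(0,0)$, the sequence $b_n:=\beta_n+\theta^{-1}\log w_n(0,0)$ satisfies $b_n=\beta_n+O(1)$.

Let $D$ be independent of $\xi$, with density proportional to $\eee^{-\theta y}$ on $[0,h)$. For $y\in[0,h)$ we have, uniformly in $y$,
\begin{align*}
&n\P[D+\xi(s_n+t)\geq\beta_n+kh+y]\\
&\qquad=w_n(t,k)\P[D\geq y]+w_n(t,k+1)\P[D<y]\sim w_n(t,k)\,\eee^{-\theta y}.
\end{align*}
Hence $V_n(t)=\theta(D+\xi(s_n+t)-b_n)-\psi(\theta)t$ satisfies (A1). It also satisfies (A2). Indeed, the law of $\xi$ given $V_n(t)\geq x$ is a mixture of its laws given $\xi(s_n+t)\geq\beta_n+kh$, with $k$ in a finite set not depending on $n$.

By Proposition~\ref{prop:functional}, \eqref{eq:conv} holds for the maximum $\tilde M_n$ of $n$ i.i.d.\ copies of $D+\xi$. In particular, $b_n/s_n\to v$. Now $M_n/h=\lfloor\tilde M_n/h\rfloor$. On a compact interval, the process $c+(\eta(t)+\psi(\theta)t)/(\theta h)$ a.s.\ takes finitely many values, none of which is an integer. Taking integer parts is continuous at such paths, and (a) follows.\qed

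\subsection{Proof of Proposition~\ref{prop:centering}}
Theorem~\ref{theo:main} applies with $\theta=u_\infty=\gamma$. Let $b_n$ be the quantile defined there and $A=\{b_n\leq\xi(s_n)<b_n+1\}$. Let $\tilde\P$ be the law tilted by $\eee^{\gamma\xi(s)-\psi(\gamma)s}$. Since $n\P[\xi(s_n)\geq b_n+x]\to\eee^{-\gamma x}$,
$$
\tilde\P[A]\sim\gamma n^{-1}\eee^{\gamma b_n-\psi(\gamma)s_n}.
$$
Under $\tilde\P$, the L\'evy density is asymptotic to $Cy^{-p}$ and $\xi(1)$ has mean $\psi'(\gamma-)$. Put $z_n=b_n-\psi'(\gamma-)s_n\sim(\lambda-\lambda_\infty)s_n/\gamma$. It suffices to prove that $\tilde\P[A]\sim Cs_nz_n^{-p}$, for this gives the stated formula up to $o(1)$.

Fix $1<a<\min\{2,p-1\}$ and $0<\eps<(a-1)/p$. Let $N$ count the jumps larger than $\eps z_n$ up to time $s_n$. By~\eqref{eq:mecke}, the law of large numbers and bounded convergence, $\tilde\E[N\mathbf 1_A]\sim Cs_nz_n^{-p}$. The two-point Mecke formula~\cite[Theorem~4.4]{LP} gives
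$$
\tilde\E[N(N-1)\mathbf 1_A]=O(s_nz_n^{1-p}\cdot s_nz_n^{-p})=o(s_nz_n^{-p}).
$$
Finally, let $u=p(\log s_n)/z_n$. Apply the exponential Markov inequality to the process without the large jumps, using $\eee^x-1-x\leq x^a\eee^x$ for $x\geq0$. This yields
$$
\tilde\P[A,\ N=0]\leq\exp\big(-uz_n+O(s_nu^a\eee^{\eps uz_n})\big)=O(s_n^{-p}).
$$
Since $|\mathbf 1_{\{N\geq1\}}-N|\leq N(N-1)$, the three estimates prove the claim.\qed

\section{Proofs: The endpoints}\label{sec:proof_end}
\subsection{Proof of Theorem~\ref{theo:zero}}
Put $X_n(t)=(\xi(c_nt)-d_nt)/a_n$ and $S_n=\log n$. Up to the choice of the centering constant, the left-hand side of~\eqref{eq:stable} is the process $\eta_n$ of Section~\ref{subsec:arrays}. By Theorem~\ref{theo:char}(a), \eqref{eq:stable} always implies
\begin{equation}\label{eq:attraction}
X_n(1)=\frac{\xi(c_n)-d_n}{a_n}\todistr L_\alpha^+(1).
\end{equation}

\medskip\noindent\textsc{Part} (b). It remains to prove sufficiency. Suppose that $X_n(1)$ converges to a non-degenerate $\alpha$-stable law. Then the L\'evy triples converge in the sense of~\cite[Theorem~8.7]{Sato}. We claim that
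\begin{equation}\label{eq:no_big}
c_n\int_{(a_n,\infty)}\eee^{ux/a_n}\nu(\dd x)\to0\quad\text{for every }u>0.
\end{equation}
This is trivial if there are no positive jumps. In the other case, $c_n\to\infty$ and the convergence of the triples shows that $c_n(\sigma^2a_n^{-2}+\int\min\{1,x^2a_n^{-2}\}\nu(\dd x))$ is bounded. Hence $c_n=O(a_n^2)$. If $0<2\eps<u_\infty$, the integral in~\eqref{eq:no_big} is $O(\eee^{-\eps a_n})$, which proves the claim.

By~\eqref{eq:no_big}, the stable limit has no positive jumps, and $\psi_n(u)=\log\E\eee^{uX_n(1)}$ converges to its cumulant function for all $u>0$. After changing $a_n$ and $d_n$, we may assume that $\psi_n\to\Psi_\alpha$ on $(0,\infty)$ and $\psi_n(1)=0$. By Theorem~\ref{theo:array}, we only need to check~\eqref{eq:LLN}.

The upper bound follows from Markov's inequality. Fix $u\in(0,1)$. Under the tilt with parameter $u$, the variable $X_n(S_n)/S_n$ has mean $\psi_n'(u)\to\Psi_\alpha'(u)$ and variance $\psi_n''(u)/S_n\to0$. Since $u\Psi_\alpha'(u)-\Psi_\alpha(u)=u^\alpha$, undoing the tilt gives, for small $\eps>0$,
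$$
n\P[X_n(S_n)\geq(\Psi_\alpha'(u)-\eps)S_n]\geq n^{1-u^\alpha-u\eps-o(1)}\to\infty.
$$
Letting $u\uparrow1$ and using $\Psi_\alpha'(1)=1$, we obtain the lower bound.

\medskip\noindent\textsc{Part} (a). Sufficiency follows from (b), because $\xi(c_n)-\xi(\lfloor c_n\rfloor)$ is tight and the norming constants tend to infinity. Conversely, suppose that~\eqref{eq:stable} can be achieved whenever $c_n\to\infty$. Taking $c_n=n$ in~\eqref{eq:attraction} shows that $\xi(1)$ is in the required domain of attraction.

Assume that $u_\infty=0$. Choose $C_k\in\N$ with $\P[|\xi(k)|>C_k/k]\leq1/k$. By Lemma~\ref{lem:heavy} with $s_n=k\log n$, there is $n_k>n_{k-1}$ such that no $b$ satisfies~\eqref{eq:spread} with $n=n_k$ and $C=C_k$. Let $c_n=k$ for $n_k\leq n<n_{k+1}$. The limit in~\eqref{eq:attraction} is non-degenerate, so $a_{n_k}=O(C_k/k)$. By~\eqref{eq:stable}, $\pi_n(b_n+a_nx)\to\eee^{-x}$. Hence $b_{n_k}$ satisfies~\eqref{eq:spread} for large $k$, a contradiction.\qed

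\subsection{Proof of Theorem~\ref{theo:infty}(a)}
Let $B$ be a Brownian motion and let $N_k$ be Poisson processes with rates $r_k$, all independent. We take
$$
\xi=B+\sum_{k\geq1}x_kN_k,\qquad x_k=\frac{\log n_k}{\min\{\gamma,k\}},\qquad r_k=\frac1{n_ks_{n_k}},
$$
where the $n_k$ are chosen inductively. The process $\xi^{(k)}=B+\sum_{j<k}x_jN_j$ has all exponential moments. Hence, for every $\eps>0$, we have $n\P[|\xi^{(k)}(s_n)|>\eps\log n]\to0$ along a subsequence on which $s_n=o(\log n)$. So, with $r_0=1$, we can choose $n_k\geq2^k$ such that
$$
1\leq s_{n_k}\leq\log n_k,\qquad r_k\leq2^{-k}r_{k-1},\qquad n_k\P[|\xi^{(k)}(s_{n_k})|>x_k/k]\leq1/k.
$$
The series $\sum_kr_k\eee^{ux_k}$ converges for $u<\gamma$ and diverges for $u>\gamma$. Thus $u_\infty=\gamma$.

Consider $n_k$ copies of $\xi$ up to time $s_{n_k}$. With probability tending to $1$, none of them has a jump from some $N_j$ with $j>k$, and none has two jumps from $N_k$. With probability $1-\eee^{-1}$, at least one has a jump from $N_k$. Hence $M_{n_k}(s_{n_k})/x_k$ converges to a non-degenerate Bernoulli law. The assertion follows by convergence of types.\qed

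\subsection{Proof of Theorem~\ref{theo:infty}(b)}
\textsc{Necessity.} Given $t_k\to\infty$ and increasing integers $n_k$ with $\log n_k\geq kt_k$, put $s_n=t_k$ for $n_k\leq n<n_{k+1}$. Then $s_n\to\infty$ and $\lambda=\infty$. If $\xi(1)$ is bounded from above, take $t_k=k$ and $n_k$ so large that $M_{n_k}(k)-\operatorname{ess\,sup}\xi(k)\to0$ in probability. Then~\eqref{eq:conv} fails.

If~\eqref{eq:iterated} fails for some $t,y$, choose $t_k\to\infty$ and $x_k$ such that the ratio in~\eqref{eq:iterated} at $(s,x)=(t_k,x_k)$ stays away from $\eee^{\psi(\theta)t-\theta y}$. Each $x_k$ can be taken arbitrarily large, so we may use $n_k=\lceil1/\P[\xi(t_k)\geq x_k]\rceil$. Now~\eqref{eq:conv} would give
$$
n\P[\xi(s_n+t')\geq b_n+z]\to\eee^{\psi(\theta)t'-\theta z}
$$
for each $t'$, locally uniformly in $z$. The case $t'=0$ forces $x_k-b_{n_k}\to0$. The case $t'=t$ then contradicts the choice of $x_k$.

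\step{Sufficiency} Condition~\eqref{eq:iterated} with $t=0$ shows that $\xi$ is non-lattice. Let $X_n(t)=X(t)=\theta\xi(t)-\psi(\theta)t$ and $S_n=s_n$, and define $b_n$ by~\eqref{eq:quantile}. It is enough to prove (A3). Indeed, Lemma~\ref{lem:ratio} then gives (A1). So the density~\eqref{eq:density} converges pointwise to the probability density $\eee^y$, Scheff\'e's lemma gives (A2), and Proposition~\ref{prop:functional} applies.

Since $X(1)$ is unbounded from above, $\P[X(s)\geq\beta s]$ decays at most exponentially in $s$, for each $\beta$. Hence $b_n/s_n\to\infty$. Fix $r>0$ and a continuous $f$ with compact support, and write $Y=X(r)$. As $f$ can be replaced by $-f$, it suffices to show that
\begin{equation}\label{eq:goal}
\limsup_{s\to\infty,\ x/s\to\infty}\E[f(X(s)-X(s-r))\mid X(s)\geq x]\leq\E[f(Y)\eee^Y].
\end{equation}
We adapt the induction behind Kesten's bound for convolution powers; see~\cite{Pakes}.

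Let $H_s(z)=\P[X(s)\geq z]$. By~\eqref{eq:iterated}, the ratio $H_{s+t}(z+y)/H_s(z)$ tends to $\eee^{-y}$ in the same iterated sense. By monotonicity, this holds locally uniformly in $y$. Let $\delta>0$ satisfy $\delta\sup|f|\leq1/2$, and put $w=\eee^{\delta f}$ and $\kappa=\E[w(Y)\eee^Y]$. Then $w\leq\eee\kappa$. Fix $\eps\in(0,1)$ and choose $K$ with
$$
\E[\eee^{1+Y}\mathbf 1_{\{|Y|\leq K\}}]>\eee-\eps,\qquad\P\Big[\inf_{0\leq u\leq r}X(u)\geq-K\Big]\geq\frac12.
$$
For $a>0$ and $0\leq\rho\leq r$ we have
\begin{gather*}
\E[w(Y)H_a(z-1-Y)]=H_{a+r}(z-1)+\E[(w(Y)-1)H_a(z-1-Y)],\\
\tfrac12H_a(z+K)\leq H_{a+\rho}(z)\leq2H_{a+r}(z-K).
\end{gather*}
The function $w-1$ has compact support. So we can fix first $a$ and then $z_0$ so large that $H(z):=H_a(\max\{z,z_0\})$ satisfies, for some $C$,
\begin{align}
\E[w(Y)H(z-1-Y)]&\leq(\eee\kappa+\eps)H(z),&&z\in\R,\label{eq:up}\\
\E[H(z-1-Y)\mathbf 1_{\{|Y|\leq K\}}]&\geq(\eee-\eps)H(z),&&z\geq z_0+K+1,\label{eq:low}\\
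C^{-1}H(z)\leq H_{a+\rho}(z)&\leq CH(z),&&z\in\R,\ 0\leq\rho\leq r.\label{eq:comp}
\end{align}
For $z\geq z_0$, inequality~\eqref{eq:up} uses $H\leq H_a$. For $z<z_0$ it holds because $H(z)=\max H$ and $w\leq\eee\kappa$.

Write $s=a+\rho+mr$ with $m\in\N$ and $0\leq\rho<r$. Let $Y_1,\ldots,Y_m$ be the increments of $X$ over the last $m$ intervals of length $r$ in $[0,s]$. Condition on them, use~\eqref{eq:comp}, and iterate~\eqref{eq:up} and~\eqref{eq:low} starting from $z=x+m$. The iteration of~\eqref{eq:low} is allowed since $x-Km\to\infty$. We obtain
\begin{align*}
\E[w(Y_1)\cdots w(Y_m)\mathbf 1_{\{X(s)\geq x\}}]&\leq C(\eee\kappa+\eps)^mH(x+m),\\
\P[X(s)\geq x]&\geq C^{-1}(\eee-\eps)^mH(x+m).
\end{align*}
By Jensen's inequality and exchangeability, the left-hand side of~\eqref{eq:goal} is at most $\delta^{-1}\log\frac{\eee\kappa+\eps}{\eee-\eps}$. Let $\eps\downarrow0$ and then $\delta\downarrow0$. Since $\delta^{-1}\log\kappa\to\E[f(Y)\eee^Y]$, this proves~\eqref{eq:goal}.\qed

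\end{document}
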